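\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gl}{\mathbb G_{m,\log}}
\newcommand{\bG}{\overline{\mathbb G}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\m}{\mathbf m}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ket}{\mathrm{k\acute et}}
\newcommand{\Spec}{\operatorname{Spec}}
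\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\Sig}{\Sigma}
\newcommand{\ul}{\underline}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

\begin{document}
\title{GAGF for log abelian varieties over adic rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove GAGF for polarized log abelian varieties over any base proper over a noetherian adic ring. Without polarizations, we show that completion is fully faithful and determine its essential image.
\end{abstract}

\section*{Contents}

\noindent\S\ref{s:model}. Polarized pairings and their models

\noindent\S\ref{s:rec}. Recovering a weak log abelian variety from a model

\noindent\S\ref{s:I}. GAGF over adic rings, I

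\noindent\S\ref{s:biext}. Biextensions and polarizations

\noindent\S\ref{s:II}. GAGF over adic rings, II

\noindent\S\ref{s:int}. Log abelian varieties over integral bases

\noindent\S\ref{s:III}. GAGF over adic rings, III

\section*{Introduction}

Kajiwara, Kato and Nakayama proved that, over a complete noetherian local ring with an fs log structure, completion is an equivalence between polarizable log abelian varieties and polarizable formal ones (\cite{KKN6} Theorem 6.1). They asked whether the maximal ideal can be replaced by an arbitrary ideal (\cite{KKN6} Remark 6.1.1). We answer this question affirmatively, and then remove the hypothesis of polarizability.

Let $R$ be a noetherian ring, complete with respect to an ideal $I$, and let $S$ be an fs log scheme whose underlying scheme is proper over $R$. A subscript $n$ denotes reduction modulo $I^{n+1}$. A \emph{formal log abelian variety} $\fA$ is a compatible system of log abelian varieties $A_n$ over the $S_n$, and a polarization of $\fA$ is a compatible system of polarizations. We call $\fA$ \emph{piecewise polarizable} if it becomes polarizable after a finite morphism $Z\to S$ of fs log schemes such that every point of $S$ has a preimage with the same residue field and the same log structure.

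\begin{main}
$(1)$ Completion is fully faithful on log abelian varieties over $S$.

$(2)$ It is an equivalence on polarized objects, and on polarizable objects.

$(3)$ Its essential image consists exactly of the piecewise polarizable formal log abelian varieties.
\end{main}

The three parts are Theorems \ref{t:ff}, \ref{t:pol} and \ref{t:image}. No excellence, reducedness or log regularity is assumed. Parts (1) and (3) go beyond \cite{KKN6} Theorem 6.1 already for $k[[t]]$, and neither polarizability nor local polarizability can replace the condition in (3); see Remark \ref{r:ex}. We also find that every log abelian variety over a log regular $S$ is polarizable, and we obtain a valuative criterion for algebraizability. Weak log abelian varieties serve as a tool; we do not determine the essential image for them.

We rely on the foundations in \cite{KKN2}, \cite{KKN4} and \cite{KKN5}. The Voronoi model and its ample line bundle go back to \cite{Mu}, \cite{FC} and \cite{KKN5}. The idea of recovering the group from one model in the k\'et topology is taken from \cite{KKN6} Section 2. The proof of GAGF there passes through a log regular local moduli space; we work directly over $S$, using Tannaka duality \cite{HR}. For principal polarizations with level structure, (2) is closely related to the representability of moduli in \cite{KKN7}. The necessity in (3) rests on the case of a discrete valuation ring, \cite{KKN6} Theorem 4.4. It is a log version of the projectivity of abelian schemes over normal bases (\cite{Ra} XI).

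The sections depend on one another as follows:
$\ref{s:model}\Rightarrow\ref{s:rec}\Rightarrow\ref{s:I}\Rightarrow\ref{s:biext}\Rightarrow\ref{s:II}\Rightarrow\ref{s:int}\Rightarrow\ref{s:III}$.
The sufficiency in (3) does not use Section \ref{s:int}.

\section{Polarized pairings and their models}\label{s:model}

Here we construct the one model that we need. In Sections \ref{s:model} and \ref{s:rec}, $S$ is any noetherian fs log scheme.

\begin{para}\label{recall}
Log structures and fiber products are fs. A log algebraic space (or stack) $Z$ is an algebraic space (or stack) $\ul Z$ with a log structure. The words proper and finite refer to underlying objects. Sheaves are on the big strict \'etale site of $S$ unless stated otherwise. We write $\bar M=M/\cO^\times$ and $\bG=\Gl/\Gm$ additively, and $a\le b$ means $b-a\in\bar M$.

A weak log abelian variety (\cite{KKN4} 1.6) is an abelian sheaf $A$ with the following properties.

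(a) Each geometric fiber is $G_{\log}^{(Y)}/Y$ for an admissible nondegenerate log 1-motif $[Y\to G_{\log}]$.

(b) \'Etale locally there are a semiabelian scheme $G$, an admissible pairing $\pr{\ }{\ }\colon\bar X\times\bar Y\to\bG$, and an exact sequence
$$0\to G\to A\to Q\to0,\qquad Q=\tilde Q/\bar Y,\quad \tilde Q=\cHom(\bar X,\bG)^{(\bar Y)}.$$
Here $q\in\tilde Q$ means that, at each geometric point, every $q(x)$ lies between two elements of $\pr x{\bar Y}$.

(c) The zero section is represented by finite morphisms.

\noindent
It is a log abelian variety if the log 1-motifs in (a) are polarizable. The group $G$ and the pairing are globally defined and functorial in $A$ (\cite{KKN2} 7.6, 9.2, 9.3; \cite{KKN4} 1.7). A homomorphism of pairings is an adjoint pair $\bar Y\to\bar Y'$, $\bar X'\to\bar X$. We write $\bar a$ for the image of $a\in A$ in $Q$, and put $\tilde A=A\times_Q\tilde Q$.
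\end{para}

\begin{para}\label{pairing}
A \emph{polarization of the pairing} is a map $\phi\colon\bar Y\to\bar X$, injective with finite cokernel on stalks, such that $b(y,z):=\pr{\phi y}z$ is symmetric and $b(y,y)>0$ for every nonzero germ $y$.

Suppose that such data $X,Y,\phi$ are given at a geometric point $s$. Put $\cS=\bar M_{S,s}$ and $\cS^\vee=\Hom(\cS,\R_{\ge0})$. The form $N\circ b$ is positive semidefinite for all $N\in\cS^\vee$. So for a face $\sigma$ of $\cS$, we have $b(y,y)\in\sigma$ if and only if $\pr Xy\subset\sigma^\gp$. It follows that the pairing is admissible, and that $\phi$ polarizes its nondegenerate quotient on an \'etale neighborhood charted by $\cS$. Homomorphisms given at $s$ also pass to these quotients. Consider the stacks of polarized pairings and of locally polarizable pairings on the small \'etale site, and the sheaves of homomorphisms between such pairings. We have just seen that their stalks are the corresponding objects over the geometric points. Hence \emph{they commute with strict base change}.

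We call a weak log abelian variety \emph{positive} if its pairing is \'etale locally polarizable (cf.\ \cite{KKN5} 1.4.1). Log abelian varieties are positive.
\end{para}

\begin{para}\label{cones}
We work on a neighborhood as in \ref{pairing}, and put $T=\cHom(X,\Gm)$. For a rational polyhedral cone $\tau\subset\cS^\vee\times\Hom(X,\R)$, let $\tau^\vee\subset\cS^\gp\times X$ be the dual monoid. Let $V(\tau)\subset\cHom(X,\bG)$ be defined by $m+q(x)\ge0$ for all $(m,x)\in\tau^\vee$. It is represented by the log algebraic stack
$$[W_\tau/T],\qquad W_\tau=S\times_{\Spec\Z[\cS]}\Spec\Z[\tau^\vee].$$
If $\tau$ surjects onto $\cS^\vee$, the $T$-invariant functions on $W_\tau$ are those of $S$, so $W_\tau\to S$ is a good quotient. Thus invariant closed sets have closed images, each geometric fiber has a unique closed orbit, and invariant morphisms from $\ul W_\tau$ to schemes factor through $\ul S$.

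For $y\in Y$ put $\theta_y(q)=2q(\phi y)+b(y,y)$. Then
\begin{equation}\label{e:theta}
\theta_y(q+z)=\theta_{y+z}(q)-\theta_z(q)\qquad(z\in Y).
\end{equation}
We also view $\theta_y$ as the linear form $(N,l)\mapsto2l(\phi y)+Nb(y,y)$. The \emph{Voronoi cone} $v$ is the set where all $\theta_y\ge0$, and $cv:=\{(N,cl)\mid(N,l)\in v\}$. The union of the $nv$ $(n\ge1)$ is
$$C=\{(N,l)\mid l(x)=0\text{ whenever }N\pr xY=0\},$$
because a linear form on a lattice is bounded by a multiple of any positive definite quadratic form.
\end{para}

\begin{lem}\label{l:vor}
$(1)$ The cone $v$ is rational polyhedral.

$(2)$ $\tilde Q$ is the union of the sheaves $V(nv)$.

$(3)$ For each $n$ there is a finite $F\subset Y$ such that, on $V(nv)$, every $\theta_y(2q)$ is $\ge\theta_{y'}(2q)$ for some $y'\in F$.
\end{lem}

\begin{proof}
(1) As $y$ runs through a class modulo $2Y$, the $b(y,y)$ generate a finitely generated ideal of $\cS$. Choose a finite $F'\subset Y$ giving generators for every class. Let $N$ be interior to $\cS^\vee$. By Voronoi's theorem, the facets of the fiber of $v$ over $N$ come from vectors $y$ such that $\pm y$ are the only shortest vectors of $y+2Y$ for $N\circ b$. These lie in $\pm F'$. Taking closures, we see that the $\theta_y$ with $y\in\pm F'$ define $v$.

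(2) Let $q\in\tilde Q(U)$ and let $u$ be a geometric point of $U$. The image of $\Hom(\bar M_{U,u},\R_{\ge0})$ under $q$ is a finitely generated cone in $C$, so it lies in some $nv$. By (1) and saturation, $q\in V(nv)$ near $u$. Conversely, if $q\in V(nv)$ and $\phi y=kx$ with $k>0$, then $\pm2q(x)\le n\pr xy$. So $q\in\tilde Q$.

(3) The forms $\theta_y(N,2l)$ are bounded below, uniformly in $y$, on each generator of $nv$. Hence they lie in one translate of $(nv)^\vee$, and they generate a finitely generated fractional ideal.
\end{proof}

\begin{para}
Given a polarized pairing on $S$, let $\tilde\Sig\subset\tilde Q$ be the sheaf of those $q$ for which the family $(\theta_y(2q))_y$ locally has a least element. Denote this element by $\theta(2q)$. By \eqref{e:theta}, $\tilde\Sig$ is stable under $\bar Y$. Put $\Sig=\tilde\Sig/\bar Y$. If the pairing is that of $A$, we call $P=A\times_Q\Sig$ \emph{the model} of $A$, and put $\tilde P=P\times_Q\tilde Q$.

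Locally $\tilde\Sig=\bigcup_yV(\tau_y)$, where $\tau_y=\{(N,l)\mid(N,2l+N\pr{\cdot}y)\in v\}$. In particular $\tau_0=\frac12v$. We write $P^\circ\subset\tilde P$ for the inverse image of $V(\tau_0)$.
\end{para}

\begin{prop}\label{p:sigma}
$(1)$ $\Sig\to Q$ is represented by proper morphisms.

$(2)$ If $q\in V(mv)$, $n\ge2m$ and $nq'=q$, then $q'\in V(\tau_0)$.

$(3)$ $\Sig$ is represented by a log algebraic stack of finite type with quasi-affine diagonal over $S$. The map $\ul\Sig\to\ul S$ is closed.

$(4)$ Over a geometric point $\Spec k$, the zero section factors as the canonical map $\Spec k\to BT$ followed by a closed immersion $BT\to\ul\Sig$.

$(5)$ The model $P$ is a proper log algebraic space over $S$, and $P\to\Sig$ is strict, smooth and surjective.
\end{prop}

\begin{proof}
The assertions are \'etale local on $S$. By Lemma \ref{l:vor}, a base change of $\Sig\to Q$ is locally a log blow-up. This gives (1), and (2) follows from saturation.

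Suppose that $q$ and $q+z$ lie in $V(\tau_y)$, with $z\in Y$, and put $r=2q+y$. Then $0\le\theta_z(r)+\theta_{-z}(r+2z)=-2b(z,z)$, so $z=0$ in $\bar Y$. Thus $V(\tau_y)\to\Sig$ is injective. The $\tau_y$ meet along faces, and modulo $Y$ they depend only on $y$ modulo $2Y$. So $\Sig$ is glued from finitely many open substacks $[W_{\tau_y}/T]$. These have affine diagonal, and each $\tau_y$ surjects onto $\cS^\vee$. This proves (3).

The zero section goes to the $T$-fixed point of $W_{\tau_0}$, because $(0,x)\in\tau_0^\vee$ forces $x=0$. This point is closed in $[W_{\tau_0}/T]$. It belongs to none of the other open substacks, since $\tau_0$ is a maximal cone. This proves (4).

The $\tau_y$ and their faces form a complete fan in $C$. Models of complete fans are proper log algebraic spaces by \cite{KKN4} (Theorem 8.1 and Section 17). The rest of (5) holds because $P\to\Sig$ is a $G$-torsor.
\end{proof}

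\section{Recovering a weak log abelian variety from a model}\label{s:rec}

We prove a variant of \cite{KKN6} Theorem 2.7. It uses all $\Z$-linear operations on the model and requires properness. In return, $G$ need not be known to be semiabelian.

\begin{para}\label{partial}
Fix a polarized pairing on $S$. Let $P$ be a proper log algebraic space over $S$, with a strict smooth surjection $P\to\Sig$, $a\mapsto\bar a$. For $\m=(m_i)\in\Z^k$ $(k\ge0)$, put
$$P[\m]=\{(a_i)\in P^k\mid\textstyle\sum m_i\bar a_i\in\Sig\}.$$
A \emph{partial group} structure on $P$ is a family of morphisms $\mu_\m\colon P[\m]\to P$ lifting $\sum m_i\bar a_i$, subject to the following identities. Any two expressions built from the $\mu_\m$ which are equal in every abelian group must agree on the subsheaf of $P^k$ where both are defined. By Proposition \ref{p:sigma} (1), all these subsheaves are proper log algebraic spaces.

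The case $k=0$ gives a section $e$. The spaces $P_\m:=\mu_\m^{-1}(e)$ are proper. The identities make $G:=P\times_{\Sig,0}S$ a commutative group and $P\to\Sig$ a $G$-torsor. The group $G$ is strict and smooth over $S$. It is quasi-affine over $P$ by Proposition \ref{p:sigma} (3). The model of a weak log abelian variety is a partial group.
\end{para}

\begin{prop}\label{p:rec}
Let $P$ be a partial group such that $G$ is a scheme \'etale locally on $S$.

$(1)$ There is an extension $0\to G\to A\to Q\to0$ such that $P=A\times_Q\Sig$ as partial groups.

$(2)$ Let $A$ be any such extension. Then $\Z[P]\to A$ is surjective for the k\'et topology. Let $A'$ be a weak log abelian variety and $\bar f\colon Q\to Q'$ a homomorphism. Then restriction identifies homomorphisms $A\to A'$ over $\bar f$ with morphisms $f\colon P\to A'$ over $\bar f$ such that $\sum m_if(a_i)=0$ on every $P_\m$.

$(3)$ If $G$ has connected fibers, $A$ is a weak log abelian variety.
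\end{prop}

We treat the three assertions in turn. A superscript $\ket$ denotes k\'et sheafification. Note that $G=G^\ket$, because representable functors are k\'et sheaves (\cite{Ka} Theorem 3.1).

\begin{para}\label{rec1}
Let $F=\Z[P]$ be the free abelian sheaf on $P$. By the identities, $\sum m_i[a_i]\mapsto\mu_\m(a)$ is a well-defined surjective homomorphism $\kappa\colon\Ker(F\to Q)\to G$. Put $A^\flat=F/\Ker\kappa$. Then $0\to G\to A^\flat\to Q$ is exact, and $P\to A^\flat$ is $G$-equivariant. Define
$$A=(A^\flat)^\ket\times_{Q^\ket}Q.$$
The kernel of $A\to Q$ is $G$. The map $P\to A\times_Q\Sig$ is a map of $G$-torsors, hence an isomorphism, and it respects the operations. It remains to see that $A\to Q$ is surjective for the \'etale topology.

Let $q\in\tilde Q(U)$. We work \'etale locally at a geometric point $u$, with a chart by $\mathcal U=\bar M_{U,u}$. Take a large $n$ invertible at $u$. Let $U'\to U$ be the k\'et Galois cover given by $\mathcal U\subset\frac1n\mathcal U$; its group $\Gamma$ is killed by $n$. The section $q/n$ is $\Gamma$-invariant and lies in $V(\tau_0)(U')$. The cover is finite, with a single point $u'$ over $u$, and $u'$ has the same residue field $k$. So after shrinking $U$ we can lift $q/n$ to some $a\in P(U')$.

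Put $c_\gamma=\gamma^*a-a\in G(U')$. The value of this cocycle at $u'$ is a homomorphism $\Gamma\to G(k)$, so it is killed by $n$. Hence $nc$ takes values in $\Ker(G(\cO_{U',u'})\to G(k))$, where $\cO_{U',u'}$ is the strict local ring. Multiplication by $n$ is \'etale on $G$, so it is bijective on this kernel. After shrinking $U$ again, we therefore have $nc_\gamma=\gamma^*g-g$ with $g\in G(U')$. The section $na-g$ descends to $(A^\flat)^\ket(U)$ and lifts $q$. This proves (1).
\end{para}

\begin{para}
For (2), let $A^\flat$ be the image of $F$ in the given $A$. It contains $G$, and it surjects onto $Q$ k\'et locally by Proposition \ref{p:sigma} (2). So $(A^\flat)^\ket=A^\ket$. A morphism $f$ as in (2) is the same as a homomorphism $A^\flat\to A'$ over $\bar f$, and it induces $A^\ket\to(A')^\ket$. Now $A'=(A')^\ket\times_{(Q')^\ket}Q'$, since both sides are extensions of $Q'$ by $G'$. Hence $f$ extends uniquely to $A$ over $\bar f$.
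\end{para}

\begin{para}
For (3), we first work over a geometric point. By Proposition \ref{p:sigma} (4), $G$ is a $T$-torsor over the proper algebraic space $\ul P\times_{\ul\Sig}BT$. The action of $T$ commutes with translations. So it is given by a closed embedding $T\to G$ with proper quotient, and $G$ is semiabelian with torus part $T$.

By \cite{KKN2} Theorem 7.3 (1), the extension $\tilde A$ of $\tilde Q$ by $G$ is the pushout of $0\to T\to T_{\log}^{(Y)}\to\tilde Q\to0$ by some $h\colon T\to G$. Then $P^\circ$ is the contracted product of $G$ and $W_{\tau_0}$ through $h$. So $h$ is, up to sign, the embedding just found. Hence $\tilde A=G_{\log}^{(Y)}$, which gives \ref{recall} (a). Condition (b) holds as well.

For any $U\to A$, the fiber product $U\times_AS=(U\times_Q\Sig)\times_{P,e}S$ is a proper log algebraic space over $U$. We show that its fibers are finite. The locus where a section $m_1/m_2$ of $\Gl$ equals $1$ is finite over the base, since it is a base change of the diagonal of $\Spec\Z[\N]$. By (a), each geometric fiber of $U\times_AS\to U$ is thus a disjoint union, indexed by $Y$, of finite schemes. Being of finite type, it is finite. This proves (c), and Proposition \ref{p:rec}.
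\end{para}

\section{GAGF over adic rings, I}\label{s:I}

Let $R$, $I$ and $S$ be as in the Introduction. We algebraize homomorphisms, and reduce the algebraization of objects to that of formal schemes.

\begin{thm}\label{t:ff}
Completion is fully faithful on positive weak log abelian varieties over $S$. In particular, it is fully faithful on log abelian varieties.
\end{thm}

\begin{para}\label{tannaka}
We use the following consequence of Grothendieck's existence theorem and Tannaka duality (\cite{HR} Theorem 8.4; see also the Introduction there).

\emph{Let $Z$ be a proper algebraic space over $R$, and let $\mathcal X$ be an algebraic stack locally of finite type over $Z$ with quasi-affine diagonal. Then sections of $\mathcal X$ over $Z$ are equivalent to compatible systems of sections over the $Z_n$.}

This applies to $\Gm$-gerbes and to quasi-separated algebraic spaces locally of finite type. Among the latter are the \'etale space of any sheaf on the small \'etale site of $Z$, and torsors over such a space under a smooth separated group. So if $Z$ is a proper log algebraic space over $S$, it applies to sections of $\Gl$-torsors, of $Q$, and of $A$. Here we restrict these sheaves to strict $Z$-schemes, where $Q$ comes from the small \'etale site by Lemma \ref{l:vor}. We also use that every nonempty closed subset of $Z$ meets $Z_0$.
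\end{para}

\begin{para}\label{rigid}
Let $G^{(k)}$ be the $k$-th infinitesimal neighborhood of the zero section of $G$. It is finite and locally free over the base. We claim that, after any strict base change, a homomorphism $f\colon A\to A'$ is zero if it induces zero on $Q$ and on all $G^{(k)}$.

The claim is local. The map $G\to G'$ descends to a finitely generated subring of the base ring, where it still kills the $G^{(k)}$. By Krull's intersection theorem it vanishes near the zero section. It therefore vanishes, since $G$ has connected fibers. So $f$ factors through a homomorphism $Q\to G'$. This is zero, because every morphism $V(nv)\to G'$ is constant by \ref{cones}.
\end{para}

\begin{para}
We prove Theorem \ref{t:ff}. Let $(f_n\colon A_n\to A'_n)$ be a formal homomorphism. By \ref{pairing} and \ref{tannaka}, it gives a unique homomorphism of pairings over $S$, hence a map $\bar f\colon Q\to Q'$. It also gives unique morphisms $f^{(k)}\colon G^{(k)}\to G'$. Faithfulness now follows from \ref{rigid}.

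Suppose that the pairing of $A$ has a polarization, and let $P$ be the model. By \ref{tannaka}, the maps $P_n\to A'_n$ come from a morphism $P\to A'$. This morphism lies over $\bar f$ and satisfies the relations on the proper spaces $P_\m$, since it does so formally. Proposition \ref{p:rec} (2) extends it to $A$, and shows that the extension induces each $f_n$.

In general, take an \'etale surjection $U\to S$, with $U$ affine, on which the pairing has a polarization. Let $U^\wedge$ be the spectrum of the $I$-adic completion of $\cO(U)$. The map $U^\wedge\to S$ is flat and its image contains $S_0$, so it is an fpqc cover. The previous case gives a homomorphism $f$ over $U^\wedge$. It induces the pullbacks of $\bar f$ and of the $f^{(k)}$. By \ref{rigid}, its two pullbacks to $U^\wedge\times_SU^\wedge$ agree. For $a\in A(Z)$, the element $f(a)$ is a section over $Z\times_SU^\wedge$ of the $G'$-torsor of lifts of $\bar f(\bar a)$, and so it descends to $Z$. Thus $f$ descends to $S$. \qed
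\end{para}

\begin{para}\label{trait}
A \emph{trait} over an fs log scheme $Z$ will mean a morphism $\Spec O_K\to\ul Z$, where $O_K$ is a complete strictly henselian discrete valuation ring. We give $\Spec K$ the inverse image log structure, and $\Spec O_K$ the direct image of that. This direct image is a filtered union of fs log structures. Objects over the trait are understood to be defined over one of them, as in \cite{KKN6} 4.1. The kernel of $\bar M^\gp(O_K)\to\bar M^\gp(K)$ is the value group $\Z$.
\end{para}

\begin{prop}\label{p:alg}
Let $(A_n)$ be a formal weak log abelian variety, with a polarization of the pairing of $A_0$, and let $(P_n)$ be its models. Suppose that $(\ul P_n)$ is the completion of a proper $\ul S$-scheme $\ul P$. Then $(A_n)$ is the completion of a weak log abelian variety with a polarized pairing, whose model has underlying scheme $\ul P$.
\end{prop}

\begin{proof}
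The stalks of the stack of polarized pairings have finite automorphism groups. For such an ind-finite stack, restriction of sections from $S$ to $S_0$ is an equivalence. This is nonabelian proper base change (\cite{Gi} VII 2.2) combined with its affine analogue (\cite{Ga} Section 5). By \ref{pairing}, the polarized pairing thus extends to $S$, and we obtain $Q$ and $\Sig$.

By \ref{tannaka} and Proposition \ref{p:sigma} (3), the maps $\ul P_n\to\ul\Sig$ come from a map $\ul P\to\ul\Sig$. It is smooth along $P_0$ by the local criterion of flatness, hence smooth everywhere. The complement of its image is closed. The image of that complement in $S$ is closed and misses $S_0$, so it is empty. Give $\ul P$ the log structure pulled back from $\Sig$.

An operation $\mu_\m$ is a section of the algebraic space $\ul{P[\m]}\times_{\ul\Sig}\ul P$ over $\ul{P[\m]}$. So the formal operations algebraize by \ref{tannaka}, and the identities persist. Thus $P$ is a partial group. Its group $G$ is a scheme, being quasi-affine over $P$. Let $A$ be given by Proposition \ref{p:rec} (1). By part (2) of that proposition, its completion is $(A_n)$. By part (3), it remains to prove that $G$ has connected fibers.

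Let $t\in S\smallsetminus S_0$. Choose a trait with generic point over $t$ and closed point over $S_0$, such that every geometric component of $G_K$ has a rational point. Let $n$ kill the component group, and let $g\in G(K)$. By properness and the universal property of the direct image, $g$ extends to $a\in P(O_K)$. Since $\bar Y(O_K)\to\bar Y(K)$ is onto, $\bar a$ lifts to some $q\in\tilde Q(O_K)$ with $q_K=0$. So $q$ takes values in the value group. After a ramified extension of $K$ we have $q=nq'$, with $q'\in\tilde Q(O_K)$ and $q'_K=0$.

Lift $q'$ to $a'\in A(O_K)$. Then $a'_K\in G(K)$ and $a-na'\in G(O_K)$. The closed fiber of $G$ is connected, so $a-na'$ lies in the open subgroup $G^0$. Hence $g\in nG(K)+G^0(K)=G^0(K)$.
\end{proof}

\section{Biextensions and polarizations}\label{s:biext}

A biextension of $A$ will mean a biextension of $(A,A)$ by $\Gl$. We attach to a polarization a canonical ample line bundle on the model, and we prove GAGF for biextensions.

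\begin{para}\label{facts}
We recall some facts from \cite{KKN2} (Sections 2--4 and Theorems 7.3, 7.4) and \cite{KKN5} (Sections 1 and 2). A biextension of a log abelian variety has no nontrivial automorphisms.

Let $A$ be a log abelian variety over an artinian local base, or a weak one over a geometric point. It comes functorially from a log 1-motif $\M=[Y\to G_{\log}]$, with dual $\M^*=[X\to G^*_{\log}]$. Classes of biextensions of $A$ correspond to homomorphisms $\M\to\M^*$. These are the compatible pairs $\phi\colon Y\to X$, $h\colon G\to G^*$. Let $\lambda\colon B\to B^*$ be the map induced by $h$ on the abelian parts. A symmetric biextension over any base is a \emph{polarization} if, at each geometric point, $\lambda$ polarizes $B$ and $\phi$ polarizes the pairing.

For $\psi\colon\bar Y\to\bar X$ with $\pr{\psi y}z$ symmetric, let $E_\psi$ be the following biextension of $(Q,Q)$ by $\bG$. It is trivial on $\tilde Q\times\tilde Q$, and its sections are the $\bG$-valued functions $\beta$ with
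\begin{equation}\label{e:beta}
\beta(q+y,r)=\beta(q,r)-r(\psi y),\qquad\beta(q,r+y)=\beta(q,r)-q(\psi y).
\end{equation}
Let $p$ be a symmetric biextension and $\bar p$ its pushout to $\bG$. At a geometric point $s$, the pullback of $p$ to $\tilde A\times\tilde A$ is induced by $(1\times\lambda_s)^*\mathcal P$, where $\mathcal P$ is the Poincar\'e biextension of $B$. This gives an isomorphism $\iota_s\colon\bar p_s\cong E_{\phi_s}$. We identify a line bundle with its torsor of bases. Signs are normalized as in Mumford's construction, so that the theta series of a polarization are sections of its diagonal pullback $\Delta^*p$.
\end{para}

\begin{prop}\label{p:ample}
Let $p$ be a symmetric biextension of a weak log abelian variety over a noetherian base.

$(1)$ The set of points at which $p$ is a polarization is open.

$(2)$ If $p$ is a polarization, the $\phi_s$ are the stalks of a polarization $\phi$ of the pairing. The $\iota_s$ are the fibers of an isomorphism of torsors $\iota\colon\bar p\cong E_\phi$ on $P\times P$.

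$(3)$ In this case, $\theta(2q)$ defines through $\iota$ a reduction $\cL$ of $(\Delta^*p)^{\otimes4}|_P$ to a $\Gm$-torsor, and $\cL$ is relatively ample.
\end{prop}

This is close to \cite{KKN5} Theorem 1.11 and \cite{KKN6} Lemma 6.10. We prove it in the form we need.

\begin{proof}
Suppose that $p$ is a polarization at $s$. Extend $\phi_s$ to a polarization $\phi$ on an \'etale neighborhood, with model $P$. By proper base change for $H^0$, after shrinking, $\iota_s$ extends to an isomorphism $\iota$ on $P\times P$. We may also assume that $\iota$ respects the two group laws on the proper spaces $P[(1,1)]\times P$ and $P\times P[(1,1)]$.

We claim that the fiber of $(\phi,\iota)$ at any geometric point $t$ of this neighborhood is $(\phi_t,\iota_t)$. Put $\psi=\phi_t-\phi$. The difference of the two isomorphisms is a function $\beta\colon\tilde P_t\times\tilde P_t\to\bG$. It satisfies \eqref{e:beta}, and it is additive in each variable whenever the sum stays in $\tilde P_t$.

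Near $(e,e)$ we have $\beta=m+q(x)+r(x')$ for some $m\in\bar M_t^\gp$ and $x,x'\in X$. Both sides are invariant under the connected group $G\times G$. An invariant open subset of $P^\circ\times P^\circ$ containing the unique closed orbit is everything, so the equality holds on $P^\circ\times P^\circ$. Since $\beta(e,\cdot)=\beta(\cdot,e)=0$, we get $\beta=0$ there.

Now let $U$ be a log point over $t$ with algebraically closed field and monoid $\N$. Then $\tilde P(U)=\tilde A(U)$, so $\beta$ is biadditive on this group. After a Kummer extension of $U$, any given element is a sum of elements of $P^\circ(U)$. So $\beta$ vanishes on all such points. These points detect sections of $\bG$, hence $\beta=0$. Then \eqref{e:beta} gives $\psi=0$. This proves the claim. The local pairs $(\phi,\iota)$ therefore glue, which gives (2).

By \eqref{e:theta}, $\theta(2q+2y)=\theta(2q)-4\theta_y(q)$. So $\theta(2q)$ is a section of $(\Delta^*E_\phi)^{\otimes4}$ on $P$, and we define $\cL$ as its inverse image. Over a geometric point put $\cN=(1,\lambda)^*\mathcal P$. On $\tilde P$ we have $\cL=\cN^4\otimes\cO(\theta(2q))$, where $\cO(f)$ denotes the torsor of lifts of $f$ to $M^\gp$.

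Consider the fiber at $s$. The bundle $\cO(\theta_y(2q))$ comes from an algebraically trivial line bundle $\cO_y$ on $B$. The inequality $\theta_y\ge\theta$ gives a map $\cN^4\otimes\cO_y\to\cL$. It is invertible exactly over $V(\tau_y)$, and this open part of $\tilde P$ is affine over $B$. As $\cN^4\otimes\cO_y$ is very ample on $B$, the space $\tilde P$ is covered by affine nonvanishing loci of sections of $\cL$. The $Y$-torsor $\tilde P\to P$ splits over the normalization $P^\nu$ of $\ul P$, giving a finite morphism $P^\nu\to\tilde P$. Thus $\cL$ is ample on $P^\nu$, and hence on the fiber of $P$.

It follows that $\cL$ is relatively ample near $s$, which proves (3). At a nearby point $t$, the closed orbit of $P^\circ$ is a copy of $B$, closed in $P_t$, on which $\cL$ is $\cN^4$. So $\lambda_t$ is a polarization. Together with the claim, this proves (1).
\end{proof}

\begin{prop}\label{p:biext}
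Let $S$ be as in the Introduction, and let $A$ be a weak log abelian variety over $S$ with a polarized pairing. Then completion is fully faithful on biextensions of $A$. A formal biextension $(p_n)$ is algebraizable if the $\bG$-torsor $\bar p_0$ on $P_0\times P_0$ extends to $P\times P$.
\end{prop}

\begin{proof}
Let $F=\Z[P]$ and $\mathcal R=\Ker(F\to A)$. The sheaf $\Gl$ is a k\'et sheaf, and its k\'et and \'etale torsors coincide (\cite{Ka} Theorems 3.2 and 5.1; see \cite{KKNd} Proposition 3.4 for general bases). By Proposition \ref{p:rec} (2), the groups $A$ and $F/\mathcal R$ therefore have the same biextensions.

A biextension of $F/\mathcal R$ is a biextension of $F$ with trivializations on $\mathcal R\times F$ and $F\times\mathcal R$ which agree on $\mathcal R\times\mathcal R$. A biextension of $F$ is simply a $\Gl$-torsor $L$ on $P\times P$. The first trivialization is a family of sections of $\bigotimes_iL_{a_i,c}^{\otimes m_i}$ on the spaces $P_\m\times P$. The family must be compatible with permuting terms, collecting equal terms, dropping zero terms, and concatenating sums. The second trivialization is described in the same way.

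Apart from $L$, all these data and conditions are sections of $\Gl$-torsors on proper log algebraic spaces, and equalities between such sections. By \ref{tannaka}, completion is fully faithful, and $(p_n)$ is algebraizable once its torsor $(L_n)$ is. Let $E$ be an extension of $\bar p_0$. The lifts of $E$ to a $\Gl$-torsor form a $\Gm$-gerbe on $P\times P$, and $(L_n)$ is a formal section of it. Apply \ref{tannaka} once more.
\end{proof}

The next lemma is needed only in Section \ref{s:int}. Its method is that of \cite{KKN5} Proposition 12.8.

\begin{lem}\label{l:lfp}
Let $A$ be a positive weak log abelian variety over a noetherian base. The groupoid of biextensions of $A_U$, for $U$ affine and strict over the base, takes filtered limits of such $U$ to colimits.
\end{lem}

\begin{proof}
We may work as in \ref{cones}, with a prime $\ell$ invertible. Define a \emph{local extension} to be a $\Gl$-torsor $L$ on $P^\circ$ with isomorphisms $L_a\otimes L_{a'}\cong L_{a+a'}$ for $a+a'\in P^\circ$. We require them to be commutative and associative whenever all the sums lie in $P^\circ$.

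Over any base, restriction is an equivalence from extensions of $\tilde A$ by $\Gl$ to local extensions. To construct the inverse, we work in the k\'et topology, where $\tilde Q$ becomes uniquely $\ell$-divisible. The restriction $H=L|_G$ is a commutative group, and $L$ is an $H$-torsor over $V(\tau_0)$. Write $L(q)$ for its fibers. For any $q$ put
$$L'(q)=L(\ell^{-n}q)^{\otimes\ell^n}\qquad(n\gg0),$$
the power being that of $H$-torsors. Since $\tau_0$ is convex and contains the zero section, the partial law identifies these torsors compatibly for varying $n$. For large $n$ it also gives commutative and associative isomorphisms $L'(q)\otimes L'(q')\cong L'(q+q')$. So $L'$ is an extension of $\tilde Q^\ket$ by $H$, with $L'/\Gl=\tilde A^\ket$. This is the required inverse.

Apply this in each variable. A biextension of $\tilde A$ is then described by one torsor, two isomorphisms and finitely many identities, all on log algebraic spaces of finite presentation. To descend it to $A$, we need compatible trivializations on $\bar Y\times\tilde A$ and $\tilde A\times\bar Y$. The sheaf $\bar Y$ is constructible, hence finitely presented, and splittings of extensions can be given on $P^\circ$. So these too are finitely many sections and identities on such spaces. All of this commutes with filtered limits.
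\end{proof}

\section{GAGF over adic rings, II}\label{s:II}

Let $R$, $I$ and $S$ be as in the Introduction. For $\ul S=\Spec R$, the next theorem answers the question of \cite{KKN6} Remark 6.1.1.

\begin{thm}\label{t:pol}
Every polarized formal log abelian variety is the completion of a polarized log abelian variety over $S$, whose model is projective over $S$. The polarizations of a log abelian variety over $S$ correspond bijectively to those of its completion. Hence completion is an equivalence both on polarized and on polarizable objects.
\end{thm}

\begin{proof}
Let $(A_n,p_n)$ be given. Proposition \ref{p:ample} gives a polarization $\phi$ of the pairing, models $P_n$, and relatively ample line bundles $\cL_n$. They are compatible in $n$, because $\phi$ and $\iota$ are determined by their geometric fibers.

Let $\pi\colon\fP\to\widehat S$ be the resulting morphism of formal schemes. Apply the argument of \cite{EGA} 5.4.5 over a finite affine cover of $\widehat S$. It shows that, for large $d$, $\fP$ is a closed formal subscheme of $\mathbb P(\pi_*\cL^d)$. The existence theorem algebraizes first the coherent sheaf $\pi_*\cL^d$, and then this subscheme. Proposition \ref{p:alg} now gives a weak log abelian variety $A$, with a projective model and an extension of $\phi$ to $S$.

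The torsor $E_\phi$ extends $\bar p_0$. So by Proposition \ref{p:biext}, $(p_n)$ algebraizes to a biextension $p$. The isomorphisms of the $p_n$ with their transposes are unique, hence compatible, so $p$ is symmetric. The open set where $p$ is a polarization contains $S_0$, so it is $S$. In particular $A$ is a log abelian variety. The remaining assertions follow from Theorem \ref{t:ff} and Proposition \ref{p:biext}.
\end{proof}

\section{Log abelian varieties over integral bases}\label{s:int}

By \cite{KKN6} Theorem 4.4 (1) and (3), a log abelian variety $A$ over a trait is polarizable, and $\End(A)=\End(A_K)$. We deduce a statement in any dimension.

\begin{thm}\label{t:int}
Let $A$ be a log abelian variety over a separated noetherian fs log scheme $Z$ with $\ul Z$ integral. There is a finite morphism $Z'\to Z$, an isomorphism over a dense open subset, such that $A_{Z'}$ is polarizable. The log structure of $Z'$ can be taken trivial over the locus where that of $Z$ is trivial.
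\end{thm}

The proof is completed in \ref{glue}.

\begin{lem}\label{l:dvr}
Let $A$ be a log abelian variety over a trait.

$(1)$ A biextension of $A$ which is trivial over $K$ is trivial.

$(2)$ Every polarization of $A_K$ has a positive multiple which extends to a polarization of $A$.
\end{lem}

\begin{proof}
Fix a polarization $p$ of $A$, and put $p_f=(f\times1)^*p$ for $f\in\End(A)$. If $(\phi,h)\colon\M\to\M^*$ is a polarization, and $k$ kills $\operatorname{Coker}\phi$ and $\Ker h$, then $(k^2\phi^{-1},k^2h^{-1})$ is a homomorphism $\M^*\to\M$. Hence every biextension of $A_K$ has a positive multiple of the form $(p_f)_K$, and $(p_f)_K$ is trivial only for $f=0$. Apply the same remark to the completion of $A$, and use Theorem \ref{t:ff} and Proposition \ref{p:biext}. We see that every biextension of $A$ has a positive multiple of the form $p_f$, and that the group of their classes is torsion-free. This proves (1).

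Suppose that $(p_f)_K$ is a polarization. Then $p_f$ is symmetric by (1). On the generic fiber, $f$ is the ratio of two polarizations. So it has positive real eigenvalues on $X$, on $Y$ and on the abelian part. An endomorphism of a log 1-motif which vanishes on these three is zero. Thus $f$ is killed by a nonzero integral polynomial whose roots are all real and positive. Its eigenvalues on the closed fiber are then positive as well, so $p_f$ is a polarization there. For the abelian parts we have used \cite{MuAV} Section 21.
\end{proof}

\begin{para}\label{Mphi}
Let $(U,M)$ be a normal noetherian fs log scheme with a pairing, and let $\phi\colon\bar Y\to\bar X$ be a homomorphism. Assume that
$$d(y,z)=\pr{\phi y}z-\pr{\phi z}y$$
lifts to a section $\delta(y,z)$ of $M^\gp$ which equals $1$ at the generic points. Such a lift is unique. Then there is a universal fs log structure $M\to M_\phi$ on $\ul U$ in which $d$ vanishes.

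Indeed, since $\ul U$ is reduced, $d=0$ is equivalent to $\delta=1$ in any log structure on $\ul U$ under $M$. The locus $\delta=1$ is a finite fs log scheme over $U$, and it is an isomorphism generically. By normality its underlying morphism has a unique section. We obtain $M_\phi$ by pulling back along this section.

The log structure $M_\phi$ equals $M$ generically, and also wherever $M$ is trivial. Its formation commutes with flat base change between normal schemes, and $M_{k\phi}=M_\phi$ for $k>0$. A trait over $U$ whose generic point dominates a component is also a trait over $(U,M_\phi)$.
\end{para}

\begin{lem}\label{l:formal}
Let $(O,\mathfrak m)$ be a complete strictly local normal noetherian domain with an fs log structure $M$. Let $O\to O_K$ be an injective local homomorphism defining a trait. Let $\fA$ be an $\mathfrak m$-adic formal log abelian variety, and let $(\phi,h)$ be a polarization of its pullback to the trait. Then $\phi$ satisfies the assumption of \ref{Mphi}, and $(\phi,h)$ comes from a polarization of $\fA$ over $(O,M_\phi)$.
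\end{lem}

\begin{proof}
Let $u\colon Y\to G_{\log}$ and $u^*\colon X\to G^*_{\log}$ be the formal log 1-motif of $\fA$ and its dual. Over $O/\mathfrak m^{n+1}$, the functor $\cHom(G,G^*)$ is an unramified scheme. Its connected component through $h$ is therefore a closed subscheme of the base. As $n$ varies, these subschemes are defined by one ideal $\mathfrak a\subset O$. The existence of $h$ gives $\mathfrak aO_K=0$, so $\mathfrak a=0$. Hence $h$ is defined over $O$.

The map $hu-u^*\phi$ vanishes over $O_K$. Its projection to $B^*$ thus vanishes over $O$. So it is given by a pairing $\delta\colon Y\times Y\to M^\gp(O)$, which lifts $d$ up to sign. This pairing is trivial over $O_K$, hence at the generic point of $O$. The construction in \ref{Mphi} applies to these finitely many sections, and $(\phi,h)$ is a symmetric homomorphism over $M_\phi$.

It remains to check positivity. Let $N$ run through the interior of the dual cone of the closed stalk of $\bar M_\phi$. The symmetric forms $N\pr{\phi y}z$ are nondegenerate by admissibility. One of them, obtained through the trait, is positive definite. The cone is connected, so all of them are. By saturation, $\pr{\phi y}y>0$ for $y\ne0$. In particular, $\phi$ induces $\bar Y\to\bar X$ by \ref{pairing}; these two sheaves are the same for $M$ and $M_\phi$.
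\end{proof}

\begin{para}\label{local}
We turn to Theorem \ref{t:int}. Weak log abelian varieties are locally of finite presentation (\cite{KKN4} Proposition 9.2). So $A$ descends to a weak log abelian variety along a strict dominant morphism $Z\to Z_1$, with $\ul Z_1$ integral and of finite type over $\Z$. Let $(W,M)$ be the normalization of $Z_1$, with the inverse image log structure. Polarizability of a geometric fiber is unaffected by field extension, since $\cHom(G,G^*)$ is unramified. So $Z\times_{Z_1}W$ maps into the set $W^{\rm pol}$ of points with polarizable geometric fiber, and this set contains the generic point.

It suffices to find an open $W'\supset W^{\rm pol}$, a map $\phi$ on $W'$ as in \ref{Mphi}, and a polarization over $(W',M_\phi)$. We can then take for $Z'$ the scheme $Z\times_{Z_1}W$ with the pullback of $M_\phi$. Summing Galois conjugates, we fix a polarization $p_\eta$ of the generic fiber over $W$.

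Let $w\in W^{\rm pol}$ be a nongeneric point, and let $O$ be its completed strict local ring. This is a normal domain. Choose an injective local homomorphism $O\to O_K$ defining a trait. By Lemma \ref{l:dvr}, a multiple $kp_\eta$ extends to a polarization over the trait. Lemma \ref{l:formal} and Theorem \ref{t:pol} give $\phi$ and a polarization $\hat p$ over $(O,M_\phi)$ which induces it. So $\hat p$ is generically $kp_\eta$.

The lift $\delta$ is already defined over the strict local ring. Indeed, an element of the fraction field of that ring which is a unit in $O$ is a unit in the ring itself. Hence $\phi$ and $M_\phi$ are defined on a connected \'etale neighborhood $U$ of $w$. By Lemma \ref{l:lfp} and Artin approximation, after shrinking $U$ there is a symmetric biextension $p_U$ over $(U,M_\phi)$ with the same closed fiber as $\hat p$. By Proposition \ref{p:ample}, we may assume that it is a polarization inducing $\phi$.

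Homomorphisms of log 1-motifs over an artinian local ring are determined by their closed fibers. So by Proposition \ref{p:biext}, a biextension over $O$ with trivial closed fiber is trivial. Hence $p_U$ induces $\hat p$, and $p_U$ is generically $kp_\eta$.
\end{para}

\begin{para}\label{glue}
Finitely many such $(U_i,\phi_i,p_i)$ cover the nongeneric points of $W^{\rm pol}$. Add a neighborhood of the generic point to which $p_\eta$ spreads out. Taking multiples, we may use the same $k$ for all of them. Let $W'$ be the union of their images.

Let $w$ be a nongeneric point of $U_i\times_WU_j$, and choose a trait joining a generic point to $w$. By Lemma \ref{l:dvr} (1), $p_i$ and $p_j$ agree on this trait. So $\phi_i=\phi_j$ at $w$. Thus the $\phi_i$ glue to a map $\phi$ on $W'$, and the log structures glue to $M_\phi$.

The same traits show that $p_i$ and $p_j$ have the same geometric fibers. As in \ref{local}, they are then isomorphic over each completed strict local ring. By Lemma \ref{l:lfp} and Artin approximation, they are isomorphic \'etale locally. The isomorphisms are unique, so the $p_i$ glue to a polarization over $(W',M_\phi)$. This proves Theorem \ref{t:int}. \qed
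\end{para}

\section{GAGF over adic rings, III}\label{s:III}

We return to $R$, $I$ and $S$ as in the Introduction.

\begin{thm}\label{t:image}
Completion is an equivalence from the category of all log abelian varieties over $S$ to the category of piecewise polarizable formal log abelian varieties.
\end{thm}

Full faithfulness is Theorem \ref{t:ff}. Apply Theorem \ref{t:int} to integral closed subschemes of $S$ and use noetherian induction. This shows that every completion is piecewise polarizable. For the converse we use the classical d\'evissage by nilpotent thickenings and pinchings, in the form of two lemmas.

\begin{lem}\label{l:nil}
Let $\fP$ be a proper formal scheme over $\widehat S$. Suppose that a closed formal subscheme defined by a nilpotent ideal is the completion of a proper $\ul S$-scheme $Z$. Then $\fP$ is the completion of a nilpotent thickening of $Z$, proper over $\ul S$.
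\end{lem}

\begin{proof}
We may assume that the ideal has square zero. It is then $c^*\mathcal J$, where $\mathcal J$ is coherent on $Z$ and $c\colon\widehat Z\to Z$ is the completion map. The sheaf $c_*\cO_\fP\times_{c_*\cO_{\widehat Z}}\cO_Z$ is an $R$-algebra extension of $\cO_Z$ by $c_*c^*\mathcal J$. Such extensions are classified by $\operatorname{Ext}^1$ of the cotangent complex $L=L_{Z/R}$ (\cite{Il} III 1.2). This complex is bounded above with coherent cohomology. So
$$\operatorname{Ext}^1(L,\mathcal J)\to\operatorname{Ext}^1(L,c_*c^*\mathcal J)=\operatorname{Ext}^1(c^*L,c^*\mathcal J)$$
is bijective by \cite{EGA} 4.5.1. We get a thickening of $Z$ by $\mathcal J$, whose completion is $\fP$ by the five lemma. Its formal morphism to $\ul S$ algebraizes.
\end{proof}

\begin{lem}\label{l:pinch}
Let $\mathcal Z'\to\mathcal Z$ be a finite morphism of noetherian algebraic stacks which is an isomorphism outside the zero locus of an ideal $J$. Let $\mathcal Z^{(m)}$ be the closed substack defined by $J^m$. Then smooth representable stacks of finite type over $\mathcal Z$ are equivalent to compatible systems of such stacks over $\mathcal Z'$ and all the $\mathcal Z^{(m)}$.
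\end{lem}

\begin{proof}
Some $J^r$ kills the kernel and the cokernel of $\cO\to\cO'$. For large $m$, the ideal $J^m$ meets the kernel trivially, by Artin--Rees. So there is an ideal $\mathcal C$, with $J^{m+r}\subset\mathcal C\subset J^m$, which maps isomorphically onto $J^{m+r}\cO'$. Then
$$\cO=\cO'\times_{\cO'/\mathcal C\cO'}\cO/\mathcal C,$$
that is, $\mathcal Z$ is a pinching of $\mathcal Z'$ along a finite morphism. Smooth algebraic spaces over such a pinching are equivalent to compatible pairs over its two pieces (\cite{Fe} Th\'eor\`eme 2.2 and \cite{TT} Section 6). The case of stacks follows by smooth descent. Finally, the ideals $\mathcal C$ are cofinal with the powers of $J$.
\end{proof}

\begin{para}
Let $\fA=(A_n)$ be piecewise polarizable, by means of $Z\to S$. We show that it is the completion of a positive weak log abelian variety with the following property.

\smallskip
\noindent(AF) Over each affine open subset of the base, $G$ is a scheme in which every finite set of points has an affine neighborhood.
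\smallskip

The hypothesis passes to closed subschemes of $S$. By noetherian induction, we may assume the assertion for every closed subscheme whose support is smaller than $S$.

Let $\eta$ be a generic point of $S$, with local ring $\Lambda$ and residue field $K$. Choose a point of $Z$ over $\eta$ as in the definition of piecewise polarizability. Let $Z^1$ be its reduced closure, and $j\colon\Spec K\to Z^1$ the inclusion. Put
$$\cO_\infty=\cO_{Z^1}\times_{j_*K}j_*\Lambda,\qquad M_\infty=M_{Z^1}\times_{j_*M_K}j_*M_\Lambda.$$
The first sheaf defines a nilpotent thickening of $\ul Z^1$, integral over $\ul S$. The map $M_\infty\to M_{Z^1}$ is a torsor under $1+j_*\mathfrak m_\Lambda$. So $M_\infty$ is an fs log structure lifting $M_{Z^1}$, and it receives a map from $M_S$.

The algebra $\cO_\infty$ is the union of its finite $\cO_S$-subalgebras which surject onto $\cO_{Z^1}$. The log structure and the map from $M_S$ descend to one of them, by finite presentation (\cite{Ol} Theorem 1.1). We obtain a finite morphism $S'\to S$ such that $S'$ is a strict nilpotent thickening of $Z^1$. It is an isomorphism outside a closed subscheme $D$ not containing $\eta$.

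The polarization over $Z^1$ polarizes the pairing of $\fA_{S'}$. By Theorem \ref{t:pol} and Lemma \ref{l:nil}, the formal model of $\fA_{S'}$ is the completion of a thickening of a projective $Z^1$-scheme. By Proposition \ref{p:alg}, $\fA_{S'}$ has an algebraization $A'$. It satisfies (AF), since its semiabelian part is quasi-affine over the model. By induction, $\fA$ also has algebraizations $A^{(m)}$ satisfying (AF) over all the infinitesimal neighborhoods $D^{(m)}$ of $D$. These objects are compatible by Theorem \ref{t:ff}.
\end{para}

\begin{para}
We glue $A'$ and the $A^{(m)}$. Locally polarizable pairings on $S$ are equivalent to compatible ones on $S'$ and $D$. This can be checked on stalks, where it follows from \ref{pairing} and the finiteness of $S'\to S$. So we get a pairing on $S$. The semiabelian parts glue by Lemma \ref{l:pinch}. The result is a scheme satisfying (AF), because this property is preserved by finite pinching (\cite{Fe} Th\'eor\`eme 5.4).

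\'Etale locally on $S$, choose a polarization of the pairing. Apply Lemma \ref{l:pinch} to the finite morphism underlying $\Sig_{S'}\to\Sig$. It glues the models of $A'$ and of the $A^{(m)}$ to a strict smooth surjection $P\to\Sig$. The stack $\ul P$ has trivial stabilizers, so it is an algebraic space. It is proper over $S$, since it has a finite cover by the proper space $P_{S'}\sqcup P_D$.

The operations $\mu_\m$ are sections of smooth algebraic spaces over $\ul{P[\m]}$. They glue, together with their identities, by the same lemma. Proposition \ref{p:rec} now gives, \'etale locally on $S$, a positive weak log abelian variety inducing $A'$ and the $A^{(m)}$.

The same steps apply to isomorphisms, over any noetherian strict $S$-scheme. A compatible system of isomorphisms over $S'$ and the $D^{(m)}$ glues on the pairings, then on the models, and extends uniquely by Proposition \ref{p:rec} (2). So the local objects glue to one object $A$ over $S$. Applied over the $S_n$, this argument also gives compatible isomorphisms $A_{S_n}\cong A_n$. This finishes the induction.

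Finally, $A_Z$ is polarizable by Theorems \ref{t:ff} and \ref{t:pol}. Every fiber of $A$ is a fiber of $A_Z$, so $A$ is a log abelian variety. This proves Theorem \ref{t:image}. \qed
\end{para}

\begin{cor}\label{c:reg}
If $S$ is log regular, every log abelian variety over $S$ is polarizable. Thus a formal log abelian variety is the completion of a log abelian variety if and only if it is polarizable.
\end{cor}

\begin{proof}
We may assume that $S$ is connected, hence normal and integral. The morphism $Z'\to S$ of Theorem \ref{t:int} has a section on underlying schemes. Let $j$ be the inclusion of the open set where $M_S$ is trivial. Then $M_S=\cO_S\cap j_*\cO^\times$, and $M_{Z'}$ is trivial over that set. So the section is a morphism of log schemes, and we pull back the polarization.
\end{proof}

\begin{cor}
Let $R$ be strictly local, let $I$ be its maximal ideal, and let $\ul S=\Spec R$. A formal log abelian variety is the completion of a log abelian variety if and only if it is polarizable over every trait given by a local homomorphism $R\to O_K$.
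\end{cor}

\begin{proof}
Necessity is \cite{KKN6} Theorem 4.4 (1). Conversely, apply Lemma \ref{l:formal} to the normalization of $R/\mathfrak p$, for each nonmaximal prime $\mathfrak p$. By noetherian induction, finitely many of the resulting log schemes, together with the closed point, show that the formal object is piecewise polarizable.
\end{proof}

\begin{rem}\label{r:ex}
(1) Polarizability is not necessary. Let $R=k[[t]]$, with the chart $\N^2\to R$ sending both generators $e_1,e_2$ to $t$, and put $u=1+t$. Take $X=Y=\Z^2$, no abelian part, and the period matrix
$$\begin{pmatrix}e_1u^2&u\\1&e_2\end{pmatrix}.$$
An integer matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ symmetrizes it exactly when $u^ae_2^b=(e_1u^2)^c$. The identity matrix polarizes the closed fiber, so we have a formal log abelian variety. Over $R$ the equation forces $a=b=c=0$, so it is not polarizable. After identifying $e_1$ with $e_2$, it is polarized by $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Hence it is piecewise polarizable, and it algebraizes to a nonpolarizable log abelian variety. This also shows why $Z\to S$ must be allowed to be nonstrict.

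(2) Local polarizability is not sufficient. Let $R$ be the completion of $\mathbb C[x,y]$ along a nodal cubic, with the trivial log structure. As in \cite{Ra} XII, twist the square of an elliptic curve by a $\Z^2$-local system on the cubic with infinite monodromy. The resulting formal abelian scheme is \'etale locally constant. It is not polarizable, because polarized abelian varieties have finite automorphism groups. By Corollary \ref{c:reg}, it is not algebraizable.
\end{rem}

\end{document}
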